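\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\far}{far}

\title{Peabodies of Constant Width over Reuleaux Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is exactly one peabody of constant width over every Reuleaux polytope of dimension at least $5$. In dimension $4$ there is at most one, and we determine when it exists.
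\end{abstract}

\section{Introduction}

Arelio, Montejano and Oliveros \cite{AMO3} obtained a family of bodies of constant width, the peabodies, by rounding the edges of the Reuleaux tetrahedron with envelopes of balls centered on focal conics. They also indicated how to treat other Reuleaux polyhedra of $\R^3$. In \cite{AMO4} they carried out the construction for the regular $4$-simplex. The resulting body has the symmetries of the simplex and is smooth away from its vertices. They suggested that it is the only $4$-dimensional body that can be built in this way.

Our aim is to settle both existence and uniqueness, in all dimensions $n\ge4$ and for all Reuleaux polytopes $R$. The answer, Theorem~\ref{main}, is as follows.
\begin{enumerate}[1)]
\item For $n\ge5$ there is exactly one peabody over $R$.
\item For $n=4$ there is at most one. It exists if and only if an explicit identity holds at each incidence of a vertex with a facet. The identity holds when the vertices lie on a sphere, and it fails for a Reuleaux polytope with $13$ vertices.
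\item The peabody has all the symmetries of $R$, and its singular points are exactly the vertices of $R$.
\end{enumerate}
In particular, the regular $n$-simplex has a unique peabody for every $n\ge4$, and for $n=4$ this is the body of \cite{AMO4}. Our definition of a peabody (Definition~\ref{pea}) assumes no symmetry, no regularity and no quadrics. These are all conclusions.

Other bodies of constant width are known in higher dimensions. Lachand-Robert and Oudet \cite{LO} raise the dimension one step at a time. Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} give a body with the symmetries of the simplex in every dimension. Mercado-Flores, Raggi and Rold\'an-Pensado \cite{MRR} construct a $4$-dimensional Meissner body. For general Reuleaux polyhedra in $\R^3$, Montejano and Rold\'an-Pensado \cite{MoR} extended Meissner's surgery, and Mercado-Flores and Rold\'an-Pensado \cite{MR} recently found a surgery that keeps all symmetries and leaves singular elliptic arcs.

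We take from \cite{AMO3,AMO4} the idea of replacing dual faces by focal quadrics \cite{HC} and of assembling wedges and spherical caps. Farthest-point Voronoi diagrams are already used in \cite{MoR}. The new observation is that the quadrics fit together exactly when their eccentricities solve a multiplicative system, which is governed by the homology of the face poset.

Section~\ref{s2} describes the faces of a Reuleaux polytope, and Section~\ref{s3} attaches focal quadrics to them. Section~\ref{s4} solves the system of eccentricities, and Section~\ref{s5} gives the $4$-dimensional example in which it has no solution. The pieces are assembled in Section~\ref{s6}. Constant width and uniqueness are proved in Section~\ref{s7}.

\section{Reuleaux Polytopes}\label{s2}

Throughout, $n\ge3$. We write $\B(x,r)$ for a closed ball, $\B(p)=\B(p,1)$ and $\Sp(p)=\partial\B(p)$.

Let $X\subset\R^n$ be finite and $R=\bigcap_{p\in X}\B(p)$. A \emph{face} of $R$ is a nonempty set $R\cap\bigcap_{p\in Y}\Sp(p)$, where $\emptyset\ne Y\subset X$. We call $R$ a \emph{Reuleaux polytope} if its faces are the closed cells of a regular cell decomposition of $\partial R$ whose vertices are the points of $X$. Thus $R$ is a standard ball polyhedron \cite{BLNP} whose vertices are its centers, as in the usual definition for $n=3$.

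Nonempty intersections of faces are faces, so a face is determined by its vertex set $A$. We call $A$ itself a face, write $F_A$ for its cell, and put $\dim A=\dim F_A$. For $Y\subset X$ let
\[Y^*=\{p\in X: |p-y|=1\text{ for all }y\in Y\}.\]
Then $F_A=R\cap\bigcap_{b\in A^*}\Sp(b)$, and $A\mapsto A^*$ is an involution of the faces that reverses inclusions. Hence $\dim A+\dim A^*=n-1$. A face is \emph{intermediate} if $1\le\dim A\le n-2$.

Let $\rho(x)=\max_{p\in X}|x-p|$, let $\far(x)$ be the set of points attaining this maximum, and put
\[r(x)=1-\rho(x),\qquad V(b)=\{x: b\in\far(x)\},\qquad M=\{x\in R:|\far(x)|\ge2\}.\]
For $x\in R$, the largest ball in $R$ centered at $x$ has radius $r(x)$. We have $r<1/2$, since no point is the midpoint of two segments with a common endpoint. Three elementary facts will be used often.
\begin{enumerate}[(a)]
\item If $x,x'\in M$ and $|x-x'|=|r(x)-r(x')|$, then $x=x'$. Indeed, $\rho(x)=\rho(x')+|x-x'|$ forces $x'\in[x,b]$ for every $b\in\far(x)$.
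\item If $x$ is a convex combination, with positive weights, of points $x_i\in V(b)$, then $\far(x)=\bigcap\far(x_i)$. This is because $|x-b|^2-|x-p|^2$ is affine in $x$.
\item The map $\pi_b(x)=(x-b)/|x-b|$ is injective on $\partial V(b)$. Indeed, if $x\in V(b)$ and $t>0$, then $\far(x+t(x-b))=\{b\}$.
\end{enumerate}

For an intermediate face $A$, let $H_A$ be the affine space of points equidistant from all points of $A^*$, and let $V_A=\bigcap_{b\in A^*}V(b)\subset H_A$.

\begin{lemma}\label{lens}
Let $A$ be an intermediate face of dimension $k$.
\begin{enumerate}[1)]
\item We have $\dim\aff A=k$, $\dim H_A=k+1$ and $V_A\cap\aff A=\conv A$. The faces of $\conv A$ are the sets $\conv B$, where $B\subset A$ is a face of $R$.
\item There is a unit vector $\nu_A$, parallel to $H_A$ and orthogonal to $\aff A$, such that $z_A(x)=\langle x-a,\nu_A\rangle$, with $a\in A$, is positive on $F_A\setminus A$. If $B\subset A$ is intermediate, then
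\begin{equation}\label{restr}
\langle\nu_A,\nu_B\rangle>0\quad\text{and}\quad z_A=\langle\nu_A,\nu_B\rangle\,z_B\ \text{ on }H_B.
\end{equation}
\item The \emph{lens} $D_A=\{x\in V_A\cap R:z_A(x)\ge0\}$ equals $\conv F_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For faces $B\subsetneq B'$, choose $b\in B'^*$ and $p\in B^*\setminus B'^*$. The affine function $\ell(x)=|x-b|^2-|x-p|^2$ vanishes on $B$ but not on $B'$. Therefore $\dim\aff B\ge\dim B$ for every face $B$. On the other hand, $F_A$ lies in a sphere of dimension $n-1-\dim\aff A^*$. So $\dim\aff A^*=n-1-k$ and $\dim H_A=k+1$. Exchanging $A$ and $A^*$ gives $\dim\aff A=k$.

Now take $B'=A$ and let $B$ be a facet of $A$. Then $\ell\ge0$ on $V_A$, and the zeros of $\ell$ in $A$ are the points of $B$. Thus $\conv B$ is a facet of $\conv A$. By induction on $k$, each ridge of one of these facets lies in a second one. The adjacency graph of the facets of a polytope is connected, so these are all the facets. The inequalities $\ell\ge0$ give $V_A\cap\aff A=\conv A$.

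2) The polytope $\conv A$ meets $\partial R$ only in $A$. Hence the connected set $F_A\setminus A$ lies on one side of $\aff A$ in $H_A$, which defines $\nu_A$. On $H_B$ the function $z_A$ is affine and vanishes on $\aff B$. Both $z_A$ and $z_B$ are positive on $F_B\setminus B$. This gives \eqref{restr}.

3) The boundary of the convex set $D_A$ in $H_A$ is a $k$-sphere. It contains the $k$-cells $F_A$, $\conv A$ and, if $k\ge2$, the lenses $D_B$ of the facets $B$ of $A$. We claim that these cells fill it. By induction on $k$, they form a regular cell complex in which each $(k-1)$-cell lies in exactly two $k$-cells. So they form a nonzero $k$-cycle modulo $2$, which cannot lie in a proper subset of a $k$-sphere. This proves the claim. All these cells lie in $\conv F_A$, so $D_A=\conv F_A$.
\end{proof}

By 3) and (b), every $x\in D_A$ has $\far(x)=B^*$ for some face $B\subset A$, and $x\in\conv F_B$. We call $B$ the \emph{carrier} of $x$.

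\begin{lemma}\label{opposite}
For every $a\in X$, the convex cone $C_a$ spanned by $a^*-a$ is $n$-dimensional. For every intermediate face $A$, we have $\nu_{A^*}=-\nu_A$.
\end{lemma}

\begin{proof}
For $b\in a^*$ and $q\in R$ we have
\begin{equation}\label{acute}
2\langle b-a,q-a\rangle\ge|q-a|^2.
\end{equation}
Hence $C_a$ is pointed, and $a+u\in F_{a^*}$ for every unit vector $u\in C_a$.

The polytopes $\conv B$ with $B\subsetneq a^*$ form a complex $\Lambda\subset\partial V(a)$. It has the same face poset as $\partial F_{a^*}$, so it is an $(n-2)$-sphere. For an edge $e\ni a$, let $T_e$ be the unit tangent of $F_e$ at $a$, pointing along the arc. Then $\langle T_e,b-a\rangle\ge0$ for $b\in a^*$, with equality for $b\in e^*$. So $\pi_a(\Lambda)\subset\partial C_a$, and $\pi_a(\Lambda)$ is an embedded $(n-2)$-sphere by (c). It follows that $C_a$ is $n$-dimensional and that $\pi_a(\Lambda)$ contains every unit vector of $\partial C_a$.

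The convex set $U=\{x\in D_{e^*}:z_{e^*}(x)>0\}\subset\partial V(a)$ is disjoint from $\Lambda$, by (b). So $\pi_a(U)$ avoids $\partial C_a$. Since $U$ contains boundary points of $F_{a^*}$, the connected set $\pi_a(U)$ lies outside $C_a$. Let $m$ be the barycenter of $e^*$. Then $m-a$ is interior to the facet of $C_a$ with inner normal $T_e$, and $m+t\nu_{e^*}\in U$ for small $t>0$. Therefore $\langle T_e,\nu_{e^*}\rangle<0$.

For any intermediate $A$, the directions of $\aff A$ and $\aff A^*$ are orthogonal and span a hyperplane. Both $\nu_A$ and $\nu_{A^*}$ are normal to it, so $\nu_{A^*}=\pm\nu_A$. As $\langle T_e,\nu_e\rangle>0$, the sign is negative for edges. For general $A$, choose an edge $e\subset A$ and use $\langle\nu_A,\nu_e\rangle>0$ and $\langle\nu_{A^*},\nu_{e^*}\rangle>0$.
\end{proof}

\begin{example}
Let $X$ be the vertex set of a strongly self-dual polytope of Lov\'asz \cite{Lo}, scaled to have diameter $1$. The regular simplex is one of these. The sets $V(b)$ are the cones from the center over the facets. Hence radial projection carries the faces of the polytope to the faces of $R$, and $R$ is a Reuleaux polytope whose vertices lie on a sphere.
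\end{example}

\begin{example}
In every dimension there are also Reuleaux polytopes whose vertices lie on no sphere. We truncate one vertex of the simplex, as is done for $n=3$ in \cite{KMP}. Let $\omega_1,\dots,\omega_n\in\R^{n-1}$ span a regular simplex of edge $1$ centered at $0$. For small $\eps>0$ put $u_i=(\omega_i,0)$, $v_i=(\eps\omega_i,h)$ and $w=(0,-k)$, where $h,k>0$ are given by $|u_i-v_j|=|v_i-w|=1$ for $i\ne j$.

The $u_i$ and the $v_i$ farthest from $(\xi,t)$ are those for which $-\langle\xi,\omega_i\rangle$ is largest. In each half-plane bounded by the $t$-axis, the regions where a $v_i$, a $u_i$ or $w$ is farthest are separated by two disjoint rays. These start at two distinct points of the axis, the same for all half-planes. Both points are interior to $R$. Indeed, as $\eps\to0$ the first tends to the center of a regular $n$-simplex, and the second lies below $(0,1-k)$, because $|\omega_i|^2+(1-k)^2=1-\eps/n+O(\eps^2)$. Thus $\partial R$ has the cell structure of a pyramid glued to a prism, and $R$ is a Reuleaux polytope. As the two points are distinct, no sphere contains $X$.
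\end{example}

\section{Focal Quadrics}\label{s3}

\begin{lemma}\label{identity}
Let $A$ be intermediate, $a\in A$ and $b\in A^*$. For $x\in H_A$ and $y\in H_{A^*}$,
\begin{equation}\label{id1}
|x-y|^2=|x-b|^2+|y-a|^2-1+2z_A(x)z_{A^*}(y).
\end{equation}
In particular, for $x\in V_A$ and $y\in V_{A^*}$,
\begin{equation}\label{id2}
\big(1-r(x)-r(y)\big)^2-|x-y|^2=2\big(r(x)r(y)-z_A(x)z_{A^*}(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{opposite}, $\langle x-a,y-b\rangle=-z_A(x)z_{A^*}(y)$. Also $|x-y|^2+|a-b|^2-|x-b|^2-|y-a|^2=-2\langle x-a,y-b\rangle$.
\end{proof}

For $c>0$, consider the set $\{x\in H_A:|x-b|+cz_A(x)=1\}$. It contains $A$, and it is a level set of a smooth strictly convex function on $H_A$. So it is a smooth hypersurface of $H_A$. Squaring shows that it is an ellipsoid, a paraboloid or one sheet of a hyperboloid of revolution, of eccentricity $c$, with axis through the circumcenters of $A$ and $A^*$. By \eqref{id1}, the quadric of $A$ with parameter $c$ and the quadric of $A^*$ with parameter $1/c$ are focal: where one meets the axis, the other has a focus. We use the piece
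\[Q_A(c)=\{x\in V_A\cap R: r(x)=c\,z_A(x)\}\subset D_A .\]
Both $r$ and $z_A$ are positive on $Q_A(c)\setminus A$. By \eqref{id2},
\begin{equation}\label{width}
|x-y|+r(x)+r(y)=1\qquad\text{for }x\in Q_A(c),\ y\in Q_{A^*}(1/c).
\end{equation}

\begin{lemma}\label{dense}
The points with carrier $A$ are dense in $Q_A(c)$.
\end{lemma}

\begin{proof}
The function $r-cz_A$ is strictly concave on $D_A$, positive on $(\conv A)\setminus A$ and negative on $F_A\setminus A$. It takes both signs in every neighborhood in $D_A$ of a point $x\in Q_A(c)$. For positive values, move toward the barycenter of $A$. For negative values, move along an edge if $x$ is a vertex, and otherwise move away from the barycenter of the carrier of $x$. So both signs occur near $x$ in the relative interior of $D_A$, and between two such points there is a zero.
\end{proof}

The next definition keeps only the metric and incidence properties of the construction in \cite{AMO3,AMO4}. Points count as balls of radius $0$.

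\begin{definition}\label{pea}
A body $K$ of constant width $1$ is a \emph{peabody over $R$} if there are families $\mathcal Q_A$ of balls contained in $K$, one for each intermediate face $A$, such that:
\begin{enumerate}[(P1)]
\item $\mathcal Q_A$ contains the points of $A$ and at least one other ball, and $\mathcal Q_B\subset\mathcal Q_A$ whenever $B\subset A$;
\item $|x-y|+s+t=1$ whenever $\B(x,s)\in\mathcal Q_A$ and $\B(y,t)\in\mathcal Q_{A^*}$;
\item every diameter of $K$ with no endpoint in $X$ passes through the centers of such a pair of balls.
\end{enumerate}
\end{definition}

\section{The Focal Skeleton of a Reuleaux Polytope}\label{s4}

A \emph{system of eccentricities} is a family of numbers $c_A>0$, indexed by the intermediate faces, such that
\begin{align}
c_B&=\langle\nu_A,\nu_B\rangle\,c_A\qquad\text{for }B\subset A,\label{nest}\\
c_Ac_{A^*}&=1.\label{dual}
\end{align}
By \eqref{restr}, condition \eqref{nest} says that $c_Az_A=c_Bz_B$ on $H_B$. So the sets $Q_A=Q_A(c_A)$ satisfy $Q_B=Q_A\cap H_B$. Their union $Z$ is the \emph{focal skeleton}.

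When $n=4$, the faces lying strictly between a vertex $v$ and a facet $G\ni v$ form a cycle $e_1\subset A_1\supset e_2\subset\dots\subset A_m\supset e_{m+1}=e_1$ of edges and $2$-faces. Consider the condition
\begin{equation}\label{cycle}
\prod_{i=1}^m\langle\nu_{e_i},\nu_{A_i}\rangle=\prod_{i=1}^m\langle\nu_{e_{i+1}},\nu_{A_i}\rangle .
\end{equation}

\begin{lemma}\label{solve}
Let $n\ge4$. The poset of intermediate faces is connected, and $R$ has at most one system of eccentricities. It has one if $n\ge5$. If $n=4$, it has one if and only if \eqref{cycle} holds for all $v\in G$.
\end{lemma}

\begin{proof}
In the barycentric subdivision of the sphere $\partial R$, let $\Delta$ be the full subcomplex on the intermediate faces. Let $\Gamma$ be the full subcomplex on the vertices and facets, which is a graph. The complement of $\Gamma$ deformation retracts onto $\Delta$. By Alexander duality,
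\[\tilde H_i(\Delta)\cong\tilde H^{n-2-i}(\Gamma).\]
Thus $\Delta$ is connected for $n\ge4$, and $H_1(\Delta)=0$ for $n\ge5$. For $n=4$, the link of the edge $vG$ of $\Gamma$ corresponds to the cochain dual to that edge. So these links generate $H_1(\Delta)$, and they are the cycles described above.

By \eqref{restr}, $\langle\nu_A,\nu_C\rangle=\langle\nu_A,\nu_B\rangle\langle\nu_B,\nu_C\rangle$ for $C\subset B\subset A$. Hence $\log\langle\nu_A,\nu_B\rangle$ is a real $1$-cocycle on $\Delta$. The system \eqref{nest} has a positive solution exactly when this cocycle is a coboundary. That is automatic for $n\ge5$, and equivalent to the conditions \eqref{cycle} for $n=4$. By connectedness, the solution is unique up to a factor.

If $c_A$ solves \eqref{nest}, then so does $1/c_{A^*}$, because $\langle\nu_{A^*},\nu_{B^*}\rangle=\langle\nu_A,\nu_B\rangle$. Therefore $c_Ac_{A^*}$ is constant, and exactly one choice of the factor gives \eqref{dual}.
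\end{proof}

\begin{lemma}\label{inscribed}
If $n\ge4$ and $X$ lies on a sphere, then $R$ has a system of eccentricities. For the regular simplex it is $c_A=\sqrt{|A|/(n+1-|A|)}$.
\end{lemma}

\begin{proof}
Let the sphere have center $0$ and radius $\varrho$. On $H_A$, the affine function $2\varrho^2-1-2\langle x,b\rangle$ does not depend on $b\in A^*$, and it vanishes on $A$. So it equals $\kappa_Az_A$, and the numbers $\kappa_A$ solve \eqref{nest}. If $\kappa_{e^*}=0$ for an edge $e=\{b,b'\}$, then $2\varrho^2=1$ and $b'=-b$, contradicting $|b-b'|\le1$. By connectedness no $\kappa_A$ vanishes, and a multiple of $|\kappa_A|$ solves \eqref{nest} and \eqref{dual}.

For the simplex, $\nu_A$ is parallel to the barycenter of $A$. This gives
\[\langle\nu_A,\nu_B\rangle^2=\frac{|B|\,(n+1-|A|)}{|A|\,(n+1-|B|)}\qquad(B\subset A),\]
and the formula follows.
\end{proof}

\begin{remark}
A face of the $n$-simplex thus becomes a piece of an ellipsoid, a paraboloid or a hyperboloid according as it has less than, exactly, or more than half of the vertices. For $n=4$ the eccentricities are $\sqrt{2/3}$ and $\sqrt{3/2}$, and $Z$ is the focal $2$-skeleton of \cite{AMO4}. This explains why only one ellipse works there, and why parabolas do not.
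\end{remark}

\section{A 4-Dimensional Reuleaux Polytope with No Focal Skeleton}\label{s5}

We first give a local test for recognizing Reuleaux polytopes. The notation $Y^*$, $C_a$, $H_A$, $V_A$ makes sense for any finite set of diameter $1$.

\begin{lemma}\label{test}
Let $X\subset\R^4$ be a finite set of diameter $1$. Suppose that $*$ interchanges a family of pairs, called edges, and a family of triples, called triangles, and that the edges form a connected graph on $X$. Suppose that each $C_a$ is the cone over a simplicial $3$-polytope whose vertices, edges and facets are the points, edges and triangles contained in $a^*$. Then $R$ is a Reuleaux polytope with these edges and $2$-faces.
\end{lemma}

\begin{proof}
An inversion centered at $b\in X$ turns the spheres $\Sp(a)$, $a\in b^*$, into hyperplanes with normals $a-b$. Since the proper faces of $C_b$ are simplicial, the faces of $R$ near $b$ are arranged like those of the cone dual to $C_b$. There is one germ of an arc for each edge through $b$, and one $2$-dimensional sector for each triangle through $b$.

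Let $A$ be a triangle, $a\in A^*$, and $S_A=H_A\cap\Sp(a)$. The three planes $H_e$, $e\subset A$, bound a convex polyhedron $\Pi_A\subset H_A$ that meets $\aff A$ in $\conv A$. The edge of $\Pi_A$ through $b\in A$ is transversal to $S_A$. Its outward half lies on the same side of $\aff A$ as the sector of $A$ at $b$. Take for $U$ the part of $V_A\cap R$ strictly on that side. As in Lemma~\ref{opposite}, $\pi_a(U)$ lies outside $C_a$. This determines the side, so it is the same for the three vertices of $A$. On this side, the three arcs $H_e\cap S_A$ meet only at the points of $A$ and bound a disc $F'_A\subset S_A\cap\Pi_A$. The arc of $e$ does not depend on $A$, since it starts along the germ of $e$.

For $a\in X$, glue the discs $F'_A$, $A\subset a^*$, into an abstract $2$-sphere. Locally it is mapped homeomorphically onto the boundary of a convex subset of $\Sp(a)$ cut out by some of the balls $\B(p)$. Fix a unit vector $u$ interior to $C_a$. By \eqref{acute}, $a+u$ is interior to all these convex sets. Projection from $a+u$ along great circles is therefore a local homeomorphism onto a $2$-sphere, and hence a homeomorphism. So the discs bound a star-shaped ball $F'_{a^*}\subset\Sp(a)$.

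Glue these balls along the discs, and repeat the argument in $\R^4$, projecting from an interior point of $R$. We obtain a star-shaped body $R'$ that coincides, near each boundary point, with an intersection of some of the balls $\B(p)$. By Tietze's theorem \cite{V}, a closed connected locally convex set is convex, so $R'$ is convex. By Blaschke's rolling theorem \cite[Section 3.2]{S}, a convex body that is locally an intersection of unit balls lies in every unit ball that supports it locally. Hence $R'\subset R$. Since the spheres $\Sp(p)$ cover $\partial R'$, we have $R'=R$.

It remains to see that a point $x$ in the open cell of a face $A$ lies on no $\Sp(p)$ with $p\notin A^*$. Otherwise $p-x=\sum_{b\in A^*}\lambda_b(b-x)$, with $\lambda_b\ge0$ and $\sum\lambda_b>1$. Summing the inequalities $2\langle b-x,q-x\rangle\ge|q-x|^2$ gives $|q-p|<1$ for all $q\in R\setminus\{x\}$. This is impossible, as $p^*$ has more than one point.
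\end{proof}

\begin{lemma}\label{counter}
There is a Reuleaux polytope in $\R^4$ with $13$ vertices that has no system of eccentricities.
\end{lemma}

\begin{proof}
\emph{The points.} Let $b_0,\dots,b_3$ be unit vectors with pairwise inner products $1/2$, and use coordinates $\xi=(\xi_0,\dots,\xi_3)$ in this basis. The whole construction is symmetric in the indices $1,2,3$, and $\{i,j,k\}=\{1,2,3\}$. Put
\[\bar a_0=(3,1,1,1)/\sqrt{24},\qquad \bar a_3=(2,3,3,-1)/6,\]
with $\bar a_1,\bar a_2$ given by symmetry. These are unit vectors. The distances among the eight points $\bar a_m,b_m$ are at most $1$, with equality only between two of the $b_m$ and between $\bar a_k$ and $b_k$. Define vectors $\theta_0,\dots,\theta_4$ by
\[\langle\theta_0,\xi\rangle=\xi_0,\qquad\langle\theta_k,\xi\rangle=\xi_i+\xi_j,\qquad 9\langle\theta_4,\xi\rangle=4\xi_0+2(\xi_1+\xi_2+\xi_3).\]
We have the following inner products.
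\[\begin{array}{c|ccccc}
&\theta_0&\theta_1&\theta_2&\theta_3&\theta_4\\\hline
b_0&1&0&0&0&4/9\\
b_3&0&1&1&0&2/9\\
\sqrt{24}\,\bar a_0&3&2&2&2&2\\
6\bar a_3&2&2&2&6&2
\end{array}\]
For small $\eps>0$ we choose points $y_m=\eps\theta_m+O(\eps^2)$ and $a_m=\bar a_m+O(\eps)$, in the order
\begin{gather*}
y_0\in\Sp(b_1)\cap\Sp(b_2)\cap\Sp(b_3),\qquad a_3\in\Sp(b_3)\cap\Sp(y_0),\\
y_3\in\Sp(b_0)\cap\Sp(b_3)\cap\Sp(a_1),\qquad a_0\in\Sp(y_1),\qquad y_4\in\Sp(a_0)\cap\Sp(a_1).
\end{gather*}
Each point is taken in the subspace fixed by the permutations that fix its index. In that subspace the intersection is transversal at $\eps=0$, so the implicit function theorem applies. If $x$ is one of the $a_m,b_m$, with limit $\bar x$, and $y=\eps\theta+O(\eps^2)$, then
\[|x-y|^2=|x|^2-2\eps\langle\theta,\bar x\rangle+O(\eps^2).\]
With the table, this gives the stated expansions of $y_3$ and $y_4$. It also shows that $|x-y_m|\le1$, with equality exactly at the minima of the row of $\bar x$. So the set $X$ of these $13$ points has diameter $1$, and
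\begin{gather*}
a_0^*=\{y_1,y_2,y_3,y_4\},\quad a_k^*=\{b_k,y_0,y_i,y_j,y_4\},\\
b_0^*=\{b_1,b_2,b_3,y_1,y_2,y_3\},\quad b_k^*=\{a_k,b_0,b_i,b_j,y_0,y_k\},\\
y_0^*=\{a_1,a_2,a_3,b_1,b_2,b_3\},\quad y_k^*=\{a_0,a_i,a_j,b_0,b_k\},\quad y_4^*=\{a_0,a_1,a_2,a_3\}.
\end{gather*}

\emph{The cones.} For small $\eps$ the cones have the following cross-sections.
\begin{enumerate}[1)]
\item At $y_4$ and $a_0$, tetrahedra. Indeed, the $\bar a_m$ are independent, and the $\theta_k-\theta_4$ form a basis of $\bar a_0^\perp$.
\item At $y_0$ and $b_0$, octahedra with diagonals $a_kb_k$ and $b_ky_k$, respectively. Indeed, $3\bar a_k+2b_k$ and $\theta_k+2b_k$ do not depend on $k$. By symmetry, $y_k+\lambda b_k$ is then independent of $k$ for some $\lambda>0$.
\item At $y_3$, a bipyramid with apexes $a_0$ and $b_3$, since
\[\sqrt{24}\,\bar a_0+2b_3=b_0+3\bar a_1+3\bar a_2 .\]
As $\sqrt{24}+2\ne7$, the set $y_3^*$ is affinely independent.
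\item At $a_3$, a bipyramid with apexes $b_3$ and $y_4$. Indeed, $y_0-a_3$ and the vectors $(y_m-y_0)/\eps$, $m=1,2,4$, converge to a basis, and
\[24(b_3-\bar a_3)=-12\bar a_3+16(\theta_1-\theta_0)+16(\theta_2-\theta_0)-63(\theta_4-\theta_0).\]
So $24\eps(b_3-a_3)$ is a combination of the $y_m-a_3$, $m=0,1,2,4$, with coefficients tending to $31,16,16,-63$. Their sum is $(12+o(1))\eps\ne24\eps$, so $a_3^*$ is affinely independent.
\item At $b_3$, the tetrahedron $b_0b_1b_2y_0$ with $a_3$ stacked on $b_0b_1b_2$ and $y_3$ stacked on $b_1b_2y_0$. Indeed, in the basis $b_0-b_3$, $b_1-b_3$, $b_2-b_3$, $y_0-b_3$, the coordinates of $a_3-b_3$ tend to $(\frac13,\frac12,\frac12,-\frac16)$. Those of $y_3-b_3$ are asymptotic to $(-\frac{12}5\eps,\frac85\eps,\frac85\eps,1)$.
\end{enumerate}
The edges and triangles of these polytopes are interchanged by $*$ as follows:
\[\begin{array}{llll}
b_0b_k\leftrightarrow b_ib_jy_k,& b_ib_j\leftrightarrow b_0b_ky_0,& a_ia_j\leftrightarrow y_0y_ky_4,& a_ib_j\leftrightarrow b_iy_0y_j,\\
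a_kb_0\leftrightarrow b_ky_iy_j,& a_0a_k\leftrightarrow y_iy_jy_4,& a_0b_0\leftrightarrow y_1y_2y_3,& y_0y_4\leftrightarrow a_1a_2a_3,\\
y_0y_k\leftrightarrow a_ia_jb_k,& y_ky_4\leftrightarrow a_0a_ia_j,& y_iy_j\leftrightarrow a_0a_kb_0,& b_0y_0\leftrightarrow b_1b_2b_3,\\
b_ky_0\leftrightarrow a_kb_ib_j,& b_ky_i\leftrightarrow a_kb_0b_i.
\end{array}\]
By Lemma~\ref{test}, $R$ is a Reuleaux polytope.

\emph{The obstruction.} The vertex $a_1$ lies on the equator of the bipyramid $y_3^*$. Let $A_1,\dots,A_4$ be the triangles around it, in cyclic order. Then $A_m^*=\{y_3,h_m\}$, where the $h_m$ are the other four points of $a_1^*$. By 4), the functions $t_m=\langle x-a_1,h_m-y_3\rangle$ are coordinates on $\R^4$, and $H_{A_m}=\{t_m=0\}$.

Suppose that \eqref{nest} has a positive solution. The linear functions $c_{A_m}z_{A_m}$ then agree on the intersections of consecutive hyperplanes $H_{A_m}$. Each coordinate axis lies in three consecutive hyperplanes. So the four functions are restrictions of a single nonzero linear function of $t$. This function vanishes on $A_1\cup\dots\cup A_4=y_3^*$, which contradicts 3).
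\end{proof}

\section{The Assembly of the Wedges}\label{s6}

Let $n\ge3$ and fix a system of eccentricities. We remove from $M$ the part that lies beyond the focal skeleton:
\[P=\bigcup_A\{x\in D_A:r(x)<c_Az_A(x)\},\qquad E=M\setminus P.\]
By \eqref{nest}, the value $c_Az_A(x)$ is the same for all lenses containing $x$. In particular $Z\subset E$.

\begin{lemma}\label{E}
The set $E$ is compact, and $r>0$ on $E\setminus X$. Near each point of $E\setminus Z$, the sets $E$ and $M$ coincide.
\end{lemma}

\begin{proof}
Let $x\in P$ have carrier $A$, and let $x'\in M$ be close to $x$. Then $\far(x')\subset A^*$. Since $A^*$ lies on a sphere, $\far(x')$ is the vertex set of a face of $\conv A^*$. By Lemma~\ref{lens}, $\far(x')=B^*$ for an intermediate face $B\supset A$. The strict inequality $r<c_Bz_B$ holds at $x$, hence at $x'$, and so $x'\in P$. Thus $P$ is open in $M$, and $E$ is compact. The other claims hold because $M\cap\partial R\subset P\cup X$ and $P\cup Z$ is closed.
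\end{proof}

For $b\in X$ put $Q_{\{b\}}=\{b\}$ and $Q_{b^*}=E\cap V(b)$. Define the compact set
\[\Sigma=\bigcup_{A}Q_A\times Q_{A^*},\]
where $A$ now runs over all faces. Every $(x,y)\in\Sigma$ satisfies $|x-y|+r(x)+r(y)=1$. Write $u=u(x,y)=(x-y)/|x-y|$. The points $x+r(x)u$ with $(x,y)\in Q_A\times Q_{A^*}$ form the \emph{wedge} of $A$ when $A$ is intermediate, and a \emph{cap} in $\Sp(b)$ when $A=b^*$.

Let $\Sigma_0$ be the union of the sets $Q_A\times Q_B$ with $B\subset A^*$ and $\dim A+\dim B\le n-3$. It is a compact semialgebraic set of dimension at most $n-3$.

\begin{lemma}\label{local}
Every point of $\Sigma\setminus\Sigma_0$ has a neighborhood $N$ in $\Sigma$ that is a topological $(n-1)$-manifold and satisfies
\begin{equation}\label{cross}
|x-y'|+r(x)+r(y')\le1\qquad\text{for all }(x,y),(x',y')\in N.
\end{equation}
\end{lemma}

\begin{proof}
Call the point $(x_0,y_0)$. It can lie in $Q_C\times Q_{C^*}$ only if $\far(x_0)^*\subset C\subset\far(y_0)$. If $x_0,y_0\in Z$, the dimensions of their carriers add up to $n-1$ or $n-2$. Up to exchanging the two coordinates, there are four cases.

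1) \emph{$x_0\notin Z$.} Then $y_0$ is a vertex $b$. By Lemma~\ref{E}, $\Sigma$ is locally $\partial V(b)\times\{b\}$, and \eqref{cross} is an equality.

2) \emph{The carriers are $A$ and $A^*$.} Then $\Sigma$ is locally $Q_A\times Q_{A^*}$, a product of two open pieces of quadrics, and \eqref{cross} is \eqref{width}.

3) \emph{$y_0=b$ is an endpoint of an edge $e$, and the carrier of $x_0$ is $e^*$.} Locally $\Sigma$ is the union of $Q_{e^*}\times Q_e$ and $\{x\in H_{e^*}:r\ge c_{e^*}z_{e^*}\}\times\{b\}$. These are two manifolds with common boundary $Q_{e^*}\times\{b\}$. In \eqref{cross} we have $y'\in Q_e$. So the right side of \eqref{id2}, at $(x,y')$, is $2r(y')\big(r(x)-c_{e^*}z_{e^*}(x)\big)\ge0$.

4) \emph{The carriers are intermediate faces $B$ and $A^*$, where $B$ is a facet of $A$.} Near $x_0$, the set $V_A$ is a half-space of $H_A$ bounded by $H_B$. The quadric of $A$ is transversal to $H_B$, since the quadric of $B$ is a regular level set. So $Q_A$ is locally a manifold with boundary $Q_B$. Likewise $Q_{B^*}$ has boundary $Q_{A^*}$ near $y_0$. Thus $\Sigma$ is locally the union of $Q_A\times Q_{A^*}$ and $Q_B\times Q_{B^*}$, glued along their common boundary.

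Fix $a\in B$ and $b\in A^*$. On $H_A\times H_{B^*}$ define
\[\Phi(x,y)=|x-b|^2+|y-a|^2-1-|x-y|^2+2\,c_Az_A(x)\,c_{B^*}z_{B^*}(y).\]
This function is affine in each variable. By \eqref{id1}, \eqref{nest} and \eqref{dual}, it vanishes if $x\in H_B$ or $y\in H_{A^*}$. Hence $\Phi=\kappa\,\ell(x)\ell'(y)$, where $\ell$ and $\ell'$ are affine equations of these two hyperplanes, nonnegative on $V_A$ and $V_{B^*}$. For $p\in A\setminus B$ and $q\in B^*\setminus A^*$ we have $\Phi(p,q)=1-|p-q|^2$. This is positive, because $A\cap q^*=B$. So $\kappa>0$, and $\Phi\ge0$ on $Q_A\times Q_{B^*}$. On that set $\Phi=(1-r(x)-r(y))^2-|x-y|^2$, which proves \eqref{cross}.
\end{proof}

We now show that the rays leaving $E$ in the directions $u$ fill $\R^n$, essentially once.

\begin{lemma}\label{g}
There is a convex $1$-Lipschitz function $g\colon\R^n\to\R$ such that
\begin{equation}\label{ray}
g(x+tu)=t+\rho(x)\qquad\text{for all }(x,y)\in\Sigma,\ t\ge0.
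\end{equation}
Every unit vector equals $u(x,y)$ for some $(x,y)\in\Sigma$.
\end{lemma}

\begin{proof}
Let $Y$ be $\Sigma\times[0,\infty)$ with $(x,y,0)$ identified with $(x,y',0)$. Define on $Y$
\[\Xi(x,y,t)=x+tu,\qquad\gamma(x,y,t)=t+\rho(x).\]
Both maps are continuous, and $\Xi$ is proper. Let $Y_0$ consist of the rays over $\Sigma_0$ and of the points $(x,y,0)$ with $x\in Z$ or $|\far(x)|\ge3$. Then $T=\Xi(Y_0)$ is closed and semialgebraic, of dimension at most $n-2$. So $W=\R^n\setminus T$ is open, dense and connected.

\emph{Off $Y_0$, the map $\Xi$ is a local homeomorphism, and $\gamma\circ\Xi^{-1}$ is locally convex and $1$-Lipschitz.} Suppose first that $t=0$. Then $\far(x)=\{b,b'\}$, and $E$ is locally the bisector of $b$ and $b'$. The rays coming from $b$ and from $b'$ fill its two sides, and $\gamma\circ\Xi^{-1}(q)=\max(|q-b|,|q-b'|)$.

Suppose next that $t>0$, and take $N$ from Lemma~\ref{local}. For $q=x+tu$ and $(x,y),(x',y')\in N$,
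\begin{equation}\label{max}
|q-y'|+r(y')\le t+|x-y'|+r(y')\le t+\rho(x)=|q-y|+r(y).
\end{equation}
If also $q=x'+t'u'$ with $t'>0$, then by symmetry equality holds throughout. So $x\in[y',q]$, which gives $u=u'$. It follows that $|x-x'|=|r(x)-r(x')|$ and $|y-y'|=|r(y)-r(y')|$. By (a), the two pairs coincide. Thus $\Xi$ is injective on $N\times(0,\infty)$, and invariance of domain applies. By \eqref{max}, $\gamma\circ\Xi^{-1}$ is locally the maximum of the functions $|q-y'|+r(y')$. This proves the assertion.

\emph{Each point of $W$ has exactly one preimage.} Over $W$ the map $\Xi$ is a proper local homeomorphism. So it is a covering with a constant number of sheets, and this number is positive because $\Xi(Y\setminus Y_0)$ is open and nonempty.

Fix $b\in X$ and a unit vector $v$ interior to $C_b$ (Lemma~\ref{opposite}). Take $q\in W$ far from $b$, with $\pi_b(q)$ close to $v$. Any preimage $(x,y,t)$ of $q$ then has $u\in C_b$. By \eqref{acute}, and since $R\subset\B(b)$, the function $\langle\,\cdot-b,u\rangle$ takes values in $[0,1]$ on $R$ and vanishes only at $b$. The segment from $y-r(y)u$ to $x+r(x)u$ lies in $R$ and has length $1$. Hence $y-r(y)u=b$. No ball of positive radius in $R$ contains a vertex, so $y=b$. Then $x\in\partial V(b)$ and $\pi_b(x)=\pi_b(q)$, which determines $x$ by (c). So there is only one sheet.

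Now $g=\gamma\circ\Xi^{-1}$ is defined on $W$. It is convex and $1$-Lipschitz on every segment contained in $W$. Since $\dim T\le n-2$, for each $q\in W$ almost every segment starting at $q$ lies in $W$. Therefore $g$ extends to a convex $1$-Lipschitz function on $\R^n$. The set $\Xi^{-1}(W)$ is dense in $Y\setminus Y_0$, and $Y\setminus Y_0$ is dense in $Y$ by Lemma~\ref{dense}. This gives \eqref{ray}. The last claim follows by letting $q\in W$ tend to infinity in a given direction, since $\Sigma$ is compact.
\end{proof}

\section{Constant Width and Uniqueness}\label{s7}

Recall that a body of constant width is strictly convex. It has exactly one diameter in each direction, and the supporting hyperplanes orthogonal to that direction touch it at the ends of this diameter \cite{MMO}.

\begin{lemma}\label{exist}
Given a system of eccentricities, $K_0=\{g\le1\}$ is a peabody over $R$. It contains $\B(x,r(x))$ for every $x\in E$, and its diameters are the segments from $y-r(y)u$ to $x+r(x)u$ with $(x,y)\in\Sigma$. Its boundary is locally $C^{1,1}$ outside $X$ and singular at each point of $X$. Moreover,
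\begin{equation}\label{formula}
K_0=\bigcap_{y\in Z}\B\big(y,1-r(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ray}, $g=\rho$ on $E$. As $g$ is $1$-Lipschitz, $K_0$ contains the balls $\B(x,r(x))$, $x\in E$.

Let $(x,y)\in\Sigma$. By \eqref{ray}, $g=1$ at $x+r(x)u$, and $u$ is a subgradient of $g$ there. So $u$ is an outer normal of $K_0$ at this point. Exchanging $x$ and $y$, we see that $-u$ is an outer normal at $y-r(y)u$. These two points differ by $u$, and every direction occurs. Hence $K_0$ has constant width $1$, with the stated diameters. The families $\{\B(x,r(x)):x\in Q_A\}$ satisfy (P1)--(P3).

Every boundary point has the form $x+r(x)u$. By Lemma~\ref{E} and compactness, $r(x)$ is bounded below when this point stays away from $X$. So away from $X$ the convex body $K_0$ has inner tangent balls of locally uniform radius, and its boundary is locally $C^{1,1}$. The points of $X$ are singular, because $X\subset K_0\subset R$.

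Finally, $K_0$ has diameter $1$ and contains $\B(y,r(y))$. So it lies in each ball in \eqref{formula}. A boundary point $x+r(x)u\notin X$ has $y\in Z$, and lies on the boundary of the ball centered at $y$. This gives \eqref{formula}.
\end{proof}

\begin{lemma}\label{unique}
Let $n\ge4$ and let $K$ be a peabody over $R$. Then $R$ has a system of eccentricities, and $K=K_0$.
\end{lemma}

\begin{proof}
Since $X\subset K$, we have $K\subset R$. Let $\B(x,s)\in\mathcal Q_A$. The inclusion gives $s\le r(x)$, and (P2) gives $|x-b|=1-s$ for all $b\in A^*$. Hence $x\in V_A\cap R$ and $s=r(x)$. By \eqref{id2}, (P2) now says that
\[r(x)r(y)=z_A(x)z_{A^*}(y)\]
for all centers $x$ of $\mathcal Q_A$ and $y$ of $\mathcal Q_{A^*}$.

The vector $(z_A(x),r(x))$ vanishes only for $x\in A$. By (P1), these vectors therefore span a line $r=c_Az_A$, where $c_A\in\R\cup\{\infty\}$ and $c_{A^*}=1/c_A$. The inclusions $\mathcal Q_B\subset\mathcal Q_A$ give \eqref{nest}. By connectedness (Lemma~\ref{solve}), the $c_A$ are all zero, all infinite, all positive or all negative. The first two cases contradict $c_{A^*}=1/c_A$. So $|c_A|$ is a system of eccentricities. Let $K_0$ be its peabody.

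Suppose that the $c_A$ are negative. Take centers $x\notin A$ of $\mathcal Q_A$ and $y\notin A^*$ of $\mathcal Q_{A^*}$. Then $z_A(x)<0$. If $x$ belonged to some lens, its carrier would be contained in $A$, and $x$ would belong to $D_A$. So $x\in E\setminus Z$, and likewise $y\in E\setminus Z$. The two balls then lie in $K_0$, and by (P2) they span a diameter of $K_0$. This diameter also comes from a pair $(x',y')\in\Sigma$, and (a) gives $x'=x$, $y'=y$. But every pair in $\Sigma$ has a coordinate in $Z$, a contradiction.

Thus $c_A>0$, and all balls of $\mathcal Q_A$ are centered in $Q_A$ and contained in $K_0$. Call a diameter of $K$ \emph{shared} if it is also a diameter of $K_0$. By (P3), every diameter with no endpoint in $X$ is shared. So is every diameter with both endpoints in $X$, and so is every limit of shared diameters.

Let $p\in X$, and let $v$ be a unit vector on the boundary of the normal cone of $K$ at $p$. It is a limit of directions outside this cone. By strict convexity, the diameters in these directions eventually do not have a point of $X$ as their forward endpoint. If infinitely many have their other endpoint in $X$, then the diameter in direction $v$ joins two points of $X$. Otherwise it is a limit of diameters with no endpoint in $X$. In both cases it is shared, so the support function of $K_0$ satisfies $h_{K_0}(v)=\langle p,v\rangle$.

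The normal cone is pointed, so it is the convex hull of its boundary. Since $h_{K_0}$ is convex and $p\in K_0$, we have $h_{K_0}=\langle p,\cdot\rangle$ on the whole cone. Hence the diameters ending at $p$ are shared as well. All diameters are therefore shared, and $K=K_0$.
\end{proof}

\begin{theorem}\label{main}
Let $R\subset\R^n$ be a Reuleaux polytope with vertex set $X$.
\begin{enumerate}[1)]
\item If $n\ge5$, there is exactly one peabody over $R$.
\item If $n=4$, there is at most one. It exists if and only if \eqref{cycle} holds for every vertex $v$ and every facet $G\ni v$. This is the case when $X$ lies on a sphere, and it fails for a Reuleaux polytope with $13$ vertices.
\item In both cases the peabody is given by \eqref{formula}. Its boundary consists of one wedge for each intermediate face and one spherical cap for each facet. It is locally $C^{1,1}$ outside $X$ and singular at each point of $X$, and the body has the same group of symmetries as $X$.
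\end{enumerate}
In particular, there is exactly one peabody over the regular Reuleaux $n$-simplex for every $n\ge4$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{solve}, \ref{inscribed}, \ref{counter}, \ref{exist} and \ref{unique}. By uniqueness, every symmetry of $X$ preserves the peabody. Conversely, every symmetry of the peabody preserves its singular set $X$.
\end{proof}

\begin{remark}
For $n=3$, condition \eqref{nest} is empty, and Lemma~\ref{exist} gives one free parameter for each pair of dual edges. This is the freedom found in \cite{AMO3}. So uniqueness begins in dimension $4$, and dimension $4$ is the only one in which existence can fail.
\end{remark}

\begin{thebibliography}{ABPR}

\bibitem[AMO3]{AMO3} I. Arelio, L. Montejano and D. Oliveros, \emph{Peabodies of constant width}, Beitr. Algebra Geom. 64 (2023), 367--385.

\bibitem[AMO4]{AMO4} I. Arelio, L. Montejano and D. Oliveros, \emph{A 4-dimensional peabody of constant width}, arXiv:2408.13241.

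\bibitem[ABPR]{ABPR} A. Arman, A. Bondarenko, A. Prymak and D. Radchenko, \emph{Small volume bodies of constant width with tetrahedral symmetries}, SIGMA 21 (2025), 109.

\bibitem[BLNP]{BLNP} K. Bezdek, Z. L\'angi, M. Nasz\'odi and P. Papez, \emph{Ball-polyhedra}, Discrete Comput. Geom. 38 (2007), 201--230.

\bibitem[HC]{HC} D. Hilbert and S. Cohn-Vossen, \emph{Geometry and the Imagination}, Chelsea, 1952.

\bibitem[KMP]{KMP} Y. S. Kupitz, H. Martini and M. A. Perles, \emph{Ball polytopes and the V\'azsonyi problem}, Acta Math. Hungar. 126 (2010), 99--163.

\bibitem[LO]{LO} T. Lachand-Robert and \'E. Oudet, \emph{Bodies of constant width in arbitrary dimension}, Math. Nachr. 280 (2007), 740--750.

\bibitem[Lo]{Lo} L. Lov\'asz, \emph{Self-dual polytopes and the chromatic number of distance graphs on the sphere}, Acta Sci. Math. (Szeged) 45 (1983), 317--323.

\bibitem[MMO]{MMO} H. Martini, L. Montejano and D. Oliveros, \emph{Bodies of Constant Width}, Birkh\"auser, 2019.

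\bibitem[MRR]{MRR} M. G. Mercado-Flores, M. Raggi and E. Rold\'an-Pensado, \emph{A four-dimensional body of constant width}, Mathematika 72 (2026), e70113.

\bibitem[MR]{MR} M. G. Mercado-Flores and E. Rold\'an-Pensado, \emph{A new family of constant width bodies obtained from Reuleaux polyhedra}, arXiv:2610.16997.

\bibitem[MoR]{MoR} L. Montejano and E. Rold\'an-Pensado, \emph{Meissner polyhedra}, Acta Math. Hungar. 151 (2017), 482--494.

\bibitem[S]{S} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[V]{V} F. A. Valentine, \emph{Convex Sets}, McGraw-Hill, 1964.

\end{thebibliography}

\end{document}
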